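\documentclass{amsart}
\usepackage{amssymb}

\newcommand\N{\mathbb{N}}
\newcommand\cont{\mathfrak{c}}
\newcommand\emcee{\mathfrak{m}_c}
\newcommand\Pomfin{\mathcal{P}(\N)/\mathit{fin}}
\newcommand\omoneom{(\aleph_1,\aleph_0)}
\newcommand\starom{(*,\aleph_0)}
\newcommand\calA{\mathcal{A}}
\newcommand\calB{\mathcal{B}}
\newcommand\cf{\operatorname{cf}}
\newcommand\dom{\operatorname{dom}}
\newcommand\ran{\operatorname{ran}}
\newcommand\Fn{\operatorname{Fn}}
\newcommand\restr{\mathbin{\upharpoonright}}
\newcommand\CH{\mathsf{CH}}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

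\title[The characterization of $\beta\N\setminus\N$ in the Cohen model]
{A short proof of the characterization of $\beta\N\setminus\N$
in the Cohen model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the $\aleph_2$-Cohen model $\Pomfin$ is the only Cohen-Parovi\v{c}enko
algebra of cardinality~$\cont$.
We give short, complete proofs of this theorem of Stepr\=ans, in the form
due to Dow and Hart, and of their accompanying existence theorem.
Uniqueness takes a single recursion.
For existence we write down one closed subset of a Cantor cube; this also
works when $\cont$ is singular.
\end{abstract}

\maketitle

\section*{Introduction}

A back-and-forth construction can go on for as long as the next element
occupies a position, relative to the elements already treated, that can be
copied on the other side.
In Parovi\v{c}enko's characterization of $\Pomfin$ under~$\CH$,
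see~\cite{Par}, every such position has a countable description, because
the subalgebras one meets are countable.
In the $\aleph_2$-Cohen model one meets subalgebras of size~$\aleph_1$, and
the task is to stay among those over which countable descriptions still
exist, the $\aleph_0$-ideal subalgebras.

Stepr\=ans~\cite{St} characterized $\Pomfin$, and hence
$\beta\N\setminus\N$, in that model.
Dow and Hart~\cite{DH} recast his result in terms of two properties, which we
recall in Section~\ref{sec.prelim}, and supplemented it with an existence
theorem.
We shall prove all of this, in the following form.

\begin{maintheorem}\leavevmode
\begin{enumerate}
\item In the $\aleph_2$-Cohen model $\Pomfin$ is $\omoneom$-ideal and
      $\emcee(\Pomfin)=\cont$.
\item If $\cont\le\aleph_2$ then any two $\omoneom$-ideal algebras of
      cardinality~$\cont$ with $\emcee=\cont$ are isomorphic.
\item If $\kappa\le\cont$ is a cardinal of uncountable cofinality and
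      $\cf[\kappa]^{\aleph_0}=\kappa$ then there is a $\starom$-ideal
      algebra~$B$ of cardinality~$\cont$ with $\emcee(B)=\kappa$.
\end{enumerate}
\end{maintheorem}

Parts (1) and~(2) together are the characterization
\cite[Theorem~2.13]{DH}, and (2) by itself is \cite[Theorem~5.5]{DH}.
For regular~$\kappa$, part~(3) is \cite[Theorem~5.6]{DH}.
As stated here it always applies to $\kappa=\cont$, so the existence of a
Cohen-Parovi\v{c}enko algebra of cardinality~$\cont$ needs no assumption
on~$\cont$.

The delicate point in~(2) is at limit stages of cofinality~$\omega_1$, where
a union of $\aleph_0$-ideal subalgebras need not be $\aleph_0$-ideal.
The outline in~\cite{DH} does not go into this.
Avil\'es and Brech~\cite{AB} give a full proof of a more general uniqueness
theorem.
It uses Geschke's theorem on additive $\sigma$-skeletons~\cite{Ge}, a
calculus of push-outs, and one recursion inside another.
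The related construction of automorphisms by Shelah and Stepr\=ans~\cite{SS},
as described in~\cite{BD}, also nests two recursions.
Our proof is still a back-and-forth argument, but it has one recursion and
one rule: the $i$-th task that arises at stage~$\beta$ is carried out at
stage~$\beta+i$.
Then no task is pending at a stage of cofinality~$\omega_1$, which settles
the delicate point.

The larger saving is in~(3).
Dow and Hart adjoin elements one at a time, using completions and two types
of extension, verify the $\starom$-ideal property by an induction with
several cases over an elementary substructure, and need a second
construction when $\kappa<\cont$ (see Remark~\ref{rem.subalgebra}).
Avil\'es and Brech, who treat regular $\kappa=\cont$, iterate push-outs and
appeal to Geschke's theorem.
We define the Stone space outright, for all~$\kappa$ at once, and derive
its properties from one lemma about correcting a point of a cube coordinate
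by coordinate.

Several ingredients are borrowed.
Proposition~\ref{prop.cohen.ideal} is proved by Stepr\=ans' argument; we
rely on~\cite{DH} and~\cite{AB} for the contents of~\cite{St}.
Proposition~\ref{prop.cohen.emcee} replaces the usual countable poset by a
formula, and Lemma~\ref{lemma.good} is standard, compare~\cite{AB}.
The idea of bounding $\emcee$ by means of a $P$-ideal with $\kappa$
generators is from~\cite{DH}.
Saturated sets of indices come from the theory of projective and tightly
$\sigma$-filtered algebras, due to Haydon, \v{S}\v{c}epin, Koppelberg and
Geschke, see~\cite{Ge}.
We take the name from Avil\'es and Koszmider \cite[Section~3]{AK}, who prove
the algebraic counterpart of Proposition~\ref{prop.saturated} by transfinite
induction.

Sections~\ref{sec.cohen}, \ref{sec.unique} and~\ref{sec.exist} contain the
proofs of (1), (2) and~(3), and can be read independently.
Beyond textbook facts no earlier results are used.

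\section{Preliminaries}\label{sec.prelim}

\subsection{Boolean algebras}

We write $b'$ for the complement of~$b$, and put
$b^\downarrow=\{a:a\le b\}$ and $b^\perp=\{a:a\wedge b=0\}$.
By $S\perp T$ we mean that $s\wedge t=0$ for all $s\in S$ and $t\in T$.
The algebra $C(a)$ generated by a subalgebra~$C$ and an element~$a$ consists
of the elements $(c\wedge a)\vee(d\wedge a')$ with $c,d\in C$.

We use Sikorski's criterion \cite[\S5]{Ko} in this form: an isomorphism
$h:C\to D$ between subalgebras extends to an isomorphism $C(a)\to D(b)$
that sends $a$ to~$b$, provided $h$ maps $C\cap a^\downarrow$ onto
$D\cap b^\downarrow$ and $C\cap a^\perp$ onto $D\cap b^\perp$.

\subsection{The two properties}

\begin{definition}
A subalgebra $C$ of~$B$ is \emph{$\aleph_0$-ideal} if $C\cap b^\downarrow$
has a countable cofinal subset for every $b\in B$.

The algebra $B$ is \emph{$(\lambda,\aleph_0)$-ideal} if it has a
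$\lambda$-cub of $\aleph_0$-ideal subalgebras.
This means a family of such subalgebras, each of size~$\lambda$, that is
cofinal in $[B]^\lambda$ and closed under unions of chains of length at
most~$\lambda$ and of uncountable cofinality.
If this holds for all regular $\lambda<|B|$ then $B$ is
\emph{$\starom$-ideal}.
\end{definition}

An algebra $B$ of size~$\aleph_1$ is $\omoneom$-ideal, with $\{B\}$ as its
cub.

\begin{definition}
Let $C$ be a subalgebra of~$B$ and let $S,T\subseteq C$.
An element $b$ of~$B$ \emph{realizes} $(S,T)$ over~$C$ if $S$ generates the
ideal $C\cap b^\downarrow$ and $T$ generates the ideal $C\cap b^\perp$.
The cardinal $\emcee(B)$ is the least size of a subalgebra~$C$ that has
countable subsets $S\perp T$ such that no element of~$B$ realizes $(S,T)$
over~$C$.
A $\starom$-ideal algebra with $\emcee(B)=\cont$ is called
\emph{Cohen-Parovi\v{c}enko}.
\end{definition}

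If $b$ realizes $(S,T)$ over~$C$ then it does so over every smaller
subalgebra that contains $S\cup T$, and $b'$ realizes $(T,S)$.
Nothing realizes $(\emptyset,\emptyset)$ over $B$ itself, so
$\emcee(B)\le|B|$.

\begin{remark}
Like~\cite{AB} we deviate from the wording of \cite[Definition~2.9]{DH} in
two ways.
That definition allows $C$ to be any subset, which makes no difference for
uncountable values of~$\emcee$.
It also asks that $b\notin C$.
This is automatic unless finitely many members of $S\cup T$ have join~$1$,
and in that case it cannot be achieved in any algebra.
\end{remark}

\subsection{Cohen reals}

The $\aleph_2$-Cohen model is $V[G]$, where $V$ satisfies~$\CH$ and $G$ is
$\Fn(\omega_2,2)$-generic over~$V$.
The following facts can be found in \cite[Chapters VII and~VIII]{Ku}.
Cofinalities are preserved, $\cont=\aleph_2$ in~$V[G]$, and $\CH$ holds in
$V[G\restr\alpha]$ for $\alpha<\omega_2$.
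For $\alpha\le\omega_2$ every real of $V[G\restr\alpha]$ lies in
$V[G\restr J]$ for some countable $J\subseteq\alpha$ from~$V$.
If $J\in V$ is a subset of $\omega_2\setminus\alpha$ then $G\restr J$ is
$\Fn(J,2)$-generic over $V[G\restr\alpha]$.
In particular, for $\alpha<\omega_2$ there is in $V[G]$ a function
$g:\omega\to\omega$ that is generic over $V[G\restr\alpha]$ for the
poset~$\omega^{<\omega}$.
We identify $\N$ with~$\omega$.

\section{The algebra $\Pomfin$ in the $\aleph_2$-Cohen model}
\label{sec.cohen}

In this section we work in~$V[G]$.
For $\alpha<\omega_2$ let $C_\alpha$ consist of the members of $\Pomfin$
that have a representative in $V[G\restr\alpha]$.
These subalgebras have size~$\aleph_1$ and form a chain that is continuous
at ordinals of cofinality~$\omega_1$ and has union $\Pomfin$.
So they form an $\aleph_1$-cub, and part~(1) of the Main Theorem follows from
the next two propositions.

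\begin{proposition}[Stepr\=ans]\label{prop.cohen.ideal}
Every $C_\alpha$ is $\aleph_0$-ideal.
\end{proposition}

\begin{proof}
Let $x\subseteq\N$.
There are a countable $J\subseteq\omega_2\setminus\alpha$ in~$V$ and an
$\Fn(J,2)$-name $\dot x$ for~$x$ in $V[G\restr\alpha]$.
The countably many sets $x_p=\{n:p\Vdash n\in\dot x\}$, for
$p\in G\restr J$, belong to $V[G\restr\alpha]$ and are subsets of~$x$.
If $y\in V[G\restr\alpha]$ and $y\subseteq^*x$ then for some~$k$ some
$p\in G\restr J$ forces $y\setminus k\subseteq\dot x$, and so
$y\subseteq^*x_p$.
\end{proof}

\begin{proposition}\label{prop.cohen.emcee}
$\emcee(\Pomfin)=\aleph_2$.
\end{proposition}

\begin{proof}
Let $S\perp T$ be countable subsets of a subalgebra~$C$ of size at
most~$\aleph_1$.
Let $u_0,u_2,\dots$ represent the members of $S\cup\{0\}$ and
$u_1,u_3,\dots$ those of $T\cup\{0\}$.
The sets $P_n=(u_n\cup\{n\})\setminus\bigcup_{m<n}P_m$ are disjoint and
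cover~$\N$.
Modulo finite sets, those with even index generate the same ideal as~$S$ and
those with odd index the same ideal as~$T$.
Take $\alpha<\omega_2$ such that $C\subseteq C_\alpha$ and
$\langle P_n:n\in\omega\rangle\in V[G\restr\alpha]$, let
$g:\omega\to\omega$ be generic over $V[G\restr\alpha]$, and put
\[
b=\bigcup_{n\text{ even}}\{k\in P_n:k\ge g(n)\}\cup
  \bigcup_{n\text{ odd}}\{k\in P_n:k<g(n)\}.
\]
Then $b$ almost contains the even pieces and is almost disjoint from the odd
ones.

A set $y\in V[G\restr\alpha]$ that meets infinitely many pieces meets both
$b$ and $\N\setminus b$.
Indeed, for every condition there are an $n$ outside its domain and a
$k\in y\cap P_n$, and the choices $g(n)=0$ and $g(n)=k+1$ put $k$ on
opposite sides.

Hence a subset of~$b$ from $V[G\restr\alpha]$ meets only finitely many
pieces, and so it is almost covered by finitely many even ones.
Likewise a subset of $\N\setminus b$ from $V[G\restr\alpha]$ is almost
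covered by finitely many odd ones.
Thus the class of~$b$ realizes $(S,T)$ over~$C_\alpha$, and therefore
over~$C$.
\end{proof}

\section{Uniqueness}\label{sec.unique}

Assume $\cont\le\aleph_2$, and let $A$ and $B$ be $\omoneom$-ideal algebras
of cardinality~$\cont$ with $\emcee(A)=\emcee(B)=\cont$.
Fix $\aleph_1$-cubs $\calA$ and $\calB$ of $\aleph_0$-ideal subalgebras of
$A$ and~$B$.
A \emph{good map} is an isomorphism between $\aleph_0$-ideal subalgebras of
$A$ and~$B$ of size less than~$\cont$.
The union of an increasing $\omega$-sequence of good maps is good, since a
countable union of countable cofinal sets is countable.

\begin{lemma}\label{lemma.good}
Every good map has a good extension whose domain and range contain prescribed
countable subsets of $A$ and~$B$.
\end{lemma}

\begin{proof}
By symmetry and the remark just made it suffices to add one element~$a$ to
the domain of a good map $h:C\to D$.
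Take countable generating sets $S$ and~$T$ for $C\cap a^\downarrow$ and
$C\cap a^\perp$.
As $|D|<\emcee(B)$, some $b\in B$ realizes $(h[S],h[T])$ over~$D$, and
Sikorski's criterion extends $h$ to an isomorphism $C(a)\to D(b)$.

For $x\in A$ and $c,d\in C$ we have $(c\wedge a)\vee(d\wedge a')\le x$ if and
only if $c\le x\vee a'$ and $d\le x\vee a$.
Letting $c$ and $d$ run through countable cofinal subsets of
$C\cap(x\vee a')^\downarrow$ and $C\cap(x\vee a)^\downarrow$ we get a
countable cofinal subset of $C(a)\cap x^\downarrow$.
So $C(a)$ is $\aleph_0$-ideal, and for the same reason so is~$D(b)$.
\end{proof}

\begin{proof}[Proof of part \textup{(2)} of the Main Theorem]
Write $A=\{a_\alpha:\alpha<\cont\}$ and $B=\{b_\alpha:\alpha<\cont\}$.
For $\alpha<\cont$ we choose
$A_\alpha=\{a_{\alpha,i}:i<\omega_1\}\in\calA$,
$B_\alpha=\{b_{\alpha,i}:i<\omega_1\}\in\calB$ and a good map~$h_\alpha$,
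all increasing with~$\alpha$, such that
\begin{enumerate}
\item[(i)] $a_\alpha\in A_\alpha$ and $b_\alpha\in B_\alpha$, and
  $\dom h_\beta\subseteq A_\alpha$ and $\ran h_\beta\subseteq B_\alpha$ for
  $\beta<\alpha$;
\item[(ii)] $a_{\beta,i}\in\dom h_\alpha$ and $b_{\beta,i}\in\ran h_\alpha$
  whenever $i<\omega_1$ and $\beta+i=\alpha$.
\end{enumerate}
At stage~$\alpha$ we can choose $A_\alpha$ and~$B_\alpha$, because at most
$\aleph_1$ elements have to be covered.
Let $h=\bigcup_{\beta<\alpha}h_\beta$; if $\alpha=0$ let $h$ be the
isomorphism of the two-element subalgebras.

The map $h$ is good.
This is clear if $\cf\alpha\le\omega$.
If $\cf\alpha=\omega_1$ then $\cont=\aleph_2$, and $\beta+i<\alpha$ for all
$\beta<\alpha$ and $i<\omega_1$, so that (i) and~(ii) give
\[
\dom h=\bigcup_{\beta<\alpha}A_\beta\in\calA
\qquad\text{and}\qquad
\ran h=\bigcup_{\beta<\alpha}B_\beta\in\calB.
\]

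Condition (ii) concerns only countably many pairs $(\beta,i)$: if
$\alpha=\omega_1\cdot\gamma+j$ with $j<\omega_1$ then it requires
$\omega_1\cdot\gamma\le\beta\le\alpha$ and $i\le j$.
So Lemma~\ref{lemma.good} extends $h$ to a suitable~$h_\alpha$.

By (ii) the isomorphism $\bigcup_{\alpha<\cont}h_\alpha$ has every $A_\beta$
in its domain and every $B_\beta$ in its range, so by~(i) it maps $A$
onto~$B$.
\end{proof}

\section{Algebras with a prescribed $\emcee$-number}\label{sec.exist}

Fix $\kappa$ as in part~(3) of the Main Theorem and let $\mu$ be the ordinal
sum $\kappa+\cont$.
We work in the cube~$2^\mu$ and write $H_\xi=\{v\in2^\mu:v(\xi)=1\}$.
The cozero sets of the cube are the countable unions of clopen sets.
There are $\cont$ of them, and each depends on a countable, hence bounded,
set of coordinates.

\subsection{The space}

To every $\xi<\mu$ we assign disjoint cozero sets $U_\xi$ and~$W_\xi$ that
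depend only on the coordinates below~$\xi$.

Let $\langle Y_\alpha:\alpha<\kappa\rangle$ list a cofinal subfamily
of~$[\kappa]^{\aleph_0}$, each member $\kappa$ times.
For $\alpha<\kappa$ put
\[
U_\alpha=\bigcup\{H_\beta:\beta\in Y_\alpha\cap\alpha\}
\qquad\text{and}\qquad W_\alpha=\emptyset.
\]
Because $\cf\kappa>\aleph_0$, every countable subset of~$\kappa$ is contained
in $Y_\alpha\cap\alpha$ for $\kappa$ many~$\alpha$.

Call a pair $(U,W)$ of disjoint cozero sets \emph{admissible} if
$W\supseteq2^\mu\setminus H_\alpha$ for some $\alpha<\kappa$.
Let $\langle(U_\xi,W_\xi):\kappa\le\xi<\mu\rangle$ list the admissible pairs,
each $\cont$ times.
If the $\xi$-th entry is not determined by the coordinates below~$\xi$,
overwrite it with $(\emptyset,2^\mu\setminus H_0)$.
Each pair loses fewer than $\cont$ occurrences in this way, so it still
occurs $\cont$ times.

\begin{definition}
A point $v$ of $2^\mu$ \emph{obeys rule~$\xi$} if
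\[
v\in U_\xi\implies v(\xi)=1
\qquad\text{and}\qquad
v\in W_\xi\implies v(\xi)=0.
\]
Let $K$ be the set of points that obey all rules, and let $B$ be its algebra
of clopen sets.
\end{definition}

The points that break a rule form an open set, so $K$ is compact and $B$ is
generated by the sets $x_\xi=K\cap H_\xi$.
For $X\subseteq\mu$ let $B_X$ be the subalgebra generated by
$\{x_\xi:\xi\in X\}$.

We call $X$ \emph{saturated} if for every $\xi\in X$ the sets $U_\xi$
and~$W_\xi$ depend only on the coordinates in~$X$.
Unions of saturated sets are saturated.
Closing off in $\omega$ steps puts any $Z\subseteq\mu$ inside a saturated set
of size at most $|Z|+\aleph_0$.

\begin{lemma}\label{lemma.correct}
Let $X$ be saturated and let $f\in2^\mu$ obey rule~$\xi$ for all $\xi\in X$.
Then there is a $w\in K$ that agrees with~$f$ on~$X$ and at every $\xi$ for
which $w\notin U_\xi\cup W_\xi$.
\end{lemma}

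\begin{proof}
Define $w(\xi)$ by recursion.
For $\xi\in X$ put $w(\xi)=f(\xi)$.
For $\xi\notin X$ the restriction $w\restr\xi$ decides whether $w$ will be
in~$U_\xi$, in~$W_\xi$ or in neither; let $w(\xi)$ be $1$, $0$ or~$f(\xi)$
accordingly.
The rules outside~$X$ hold by construction, and those in~$X$ hold because
they refer only to coordinates in~$X$.
\end{proof}

\subsection{Its algebra of clopen sets}

We apply the lemma to obtain, in turn, the $\aleph_0$-ideal subalgebras, the
$\emcee$-number and the cardinality of~$B$.

\begin{proposition}\label{prop.saturated}
If $X$ is saturated then $B_X$ is an $\aleph_0$-ideal subalgebra of~$B$.
\end{proposition}

\begin{proof}
Given $b\in B$, take a countable saturated $Y$ with $b\in B_Y$.
Let $a\in B_X$ be a subset of~$b$.
Suppose that $u\in a$ and $v\in K\setminus b$ agree on $X\cap Y$.
A point that agrees with $u$ on~$X$ and with $v$ on~$Y$ obeys the rules in
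$X\cup Y$, and Lemma~\ref{lemma.correct} turns it into a point of
$a\setminus b$, which is impossible.

So $a$ and $K\setminus b$ project to disjoint compact subsets
of~$2^{X\cap Y}$.
A clopen set that separates these yields a $c\in B_{X\cap Y}$ with
$a\subseteq c\subseteq b$.
Thus the countable set $B_{X\cap Y}\cap b^\downarrow$ is cofinal in
$B_X\cap b^\downarrow$.
\end{proof}

\begin{proposition}\label{prop.emcee}
$\emcee(B)=\kappa$.
\end{proposition}

\begin{proof}
A point that vanishes on~$\kappa$ belongs to no $U_\alpha$ with
$\alpha<\kappa$ and, by admissibility, to every $W_\xi$ with $\xi\ge\kappa$.
So such a point is in~$K$ if and only if it is the zero function~$z$.
This means that $z\in K$ and
\begin{equation}\label{eq.cover}
K\setminus\{z\}=\bigcup_{\alpha<\kappa}x_\alpha.
\end{equation}
If $b\in B$ then one of $b$ and~$b'$ misses~$z$ and is therefore covered by a
finite union~$p$ of sets~$x_\alpha$ with $\alpha<\kappa$.
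The other one contains the nonzero element $p'$ of~$B_\kappa$.
So nothing realizes $(\emptyset,\emptyset)$ over~$B_\kappa$, and
$\emcee(B)\le\kappa$.

For the reverse inequality let $C$ be a subalgebra of size less
than~$\kappa$, with countable subsets $S\perp T$.
By symmetry we may assume $z\notin\bigcup S$.
Write the members of $S\cup\{\emptyset\}$ and $T\cup\{\emptyset\}$ as
$K\cap s_n$ and $K\cap t_n$, with $s_n$ and~$t_n$ clopen in the cube.
Then
\[
U=\bigcup_n\Bigl(s_n\setminus\bigcup_{m\le n}t_m\Bigr)
\qquad\text{and}\qquad
W=\bigcup_n\Bigl(t_n\setminus\bigcup_{m\le n}s_m\Bigr)
\]
are disjoint cozero sets with $K\cap U=\bigcup S$ and $K\cap W=\bigcup T$.
Take a saturated $X$ of size less than~$\kappa$ such that $C\subseteq B_X$
and such that $U$ and~$W$ depend only on the coordinates in~$X$.

By \eqref{eq.cover} and compactness, countably many $x_\beta$ with
$\beta<\kappa$ cover~$\bigcup S$.
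So there is an $\alpha\in\kappa\setminus X$ with
$\bigcup S\subseteq U_\alpha$, and then $\bigcup S\subseteq H_\alpha$ by
rule~$\alpha$.
As every admissible pair occurs $\cont$ times, there is a $\xi\ge\kappa$
outside~$X$ with
\[
U_\xi=U\cap H_\alpha
\qquad\text{and}\qquad
W_\xi=W\cup(2^\mu\setminus H_\alpha).
\]
We show that $x_\xi$ realizes $(S,T)$ over~$B_X$.
By rule~$\xi$ it contains $\bigcup S$ and misses~$\bigcup T$.
Now let $a\in B_X$.

If $a$ is not in the ideal generated by~$S$ then by compactness there is a
$u\in a\setminus U$.
Apply Lemma~\ref{lemma.correct} to an $f$ that agrees with $u$ on~$X$ and has
$f(\xi)=0$.
We get $w\in a\setminus U$.
Then $w\notin U_\xi$, so $w(\xi)=0$ and $a\not\subseteq x_\xi$.

If $a$ is not in the ideal generated by~$T$, take $u\in a\setminus W$ and an
$f$ that agrees with $u$ on~$X$ and has $f(\alpha)=f(\xi)=1$.
We get $w\in a\setminus W$, and $w(\alpha)=1$ because $W_\alpha=\emptyset$.
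Then $w\notin W_\xi$, so $w(\xi)=1$ and $a$ meets~$x_\xi$.
\end{proof}

\begin{proof}[Proof of part \textup{(3)} of the Main Theorem]
The pair $(\emptyset,2^\mu\setminus H_0)$ occurs at $\cont$ indices.
If $\xi$ and $\eta$ are two of them then Lemma~\ref{lemma.correct}, with
$X=\emptyset$, $f(0)=f(\xi)=1$ and $f(\eta)=0$, gives a point of
$x_\xi\setminus x_\eta$.
Since $|\mu|=\cont$ it follows that $|B|=\cont$.

Let $\lambda<\cont$ be infinite.
The algebras $B_X$ of size~$\lambda$ with $X$ saturated are cofinal
in~$[B]^\lambda$.
They form a $\lambda$-cub, because the union of a chain of algebras $B_{X_i}$
is~$B_{\bigcup_iX_i}$.
So $B$ is $\starom$-ideal by Proposition~\ref{prop.saturated}, and
$\emcee(B)=\kappa$ by Proposition~\ref{prop.emcee}.
\end{proof}

\begin{remark}\label{rem.subalgebra}
For $\kappa<\cont$ Dow and Hart first build an algebra~$B$ and then pass to
the subalgebra $A=I\cup\{a':a\in I\}$, where $I$ is a dense $P$-ideal with
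$\kappa$ generators.
The proof of \cite[Proposition~5.8]{DH} asserts that
$b^\downarrow\cap M\cap A$ is countably generated for all $b\in B$ and all
suitable elementary substructures~$M$.
This appears to fail when $b\in M\cap(B\setminus A)$ and every countable
subset of~$M$ is contained in a countable element of~$M$.
The ideal in question is then $b^\downarrow\cap M\cap I$, which is countably
directed.
Were it countably generated, it would have a largest element.
By elementarity that element would be largest in $b^\downarrow\cap I$, and by
density it would equal~$b$, although $b\notin I$.
The construction above avoids the passage to a subalgebra: admissibility puts
every generator into the ideal of clopen sets that miss~$z$.
\end{remark}

\section{Problems}

The bound $\cont\le\aleph_2$ in part~(2) cannot be dropped.
Answering two questions from~\cite{DH}, Avil\'es and Brech~\cite{AB} found
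non-isomorphic Cohen-Parovi\v{c}enko algebras of cardinality~$\cont$ in the
$\aleph_3$-Cohen model.
We do not know whether the hypothesis on $[\kappa]^{\aleph_0}$ in part~(3) is
needed; we used it only to make $z$ a $P$-point.

\begin{question}
Is every regular uncountable $\kappa\le\cont$ the $\emcee$-number of a
$\starom$-ideal algebra of cardinality~$\cont$?
\end{question}

\end{document}
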